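# The sharp length estimate for the accessible boundary of a simply connected domain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every simply connected domain $\Omega\subsetneq\mathbb C$ contains, for each $z\in\Omega$, a John domain $\Omega_z$ with centre $z$ and absolute John constant such that $\mathcal H^1_\infty(\partial\Omega_z\cap\partial\Omega)\ge 2\operatorname{dist}(z,\partial\Omega)$. This is the endpoint case of a theorem of Koskela, Nandi and Nicolau, with the best constant. We show that John domains cannot be replaced here by quasidisks. In $\mathbb R^n$, for exponents $s<n-1$, we prove the endpoint case of Azzam's theorem on chord-arc subdomains.

## 1. Introduction

For a domain $\Omega\subsetneq\mathbb R^n$ put $d(x)=\operatorname{dist}(x,\mathbb R^n\setminus\Omega)$. A curve $\gamma:[0,L]\to\overline\Omega$, parametrised by arc length, is *$C$-John* if $L-t\le C\,d(\gamma(t))$ for all $t$. A domain is *$C$-John with centre $z$* if each of its points is reached from $z$ by a curve that is $C$-John for that domain. The *accessible boundary* $V_C(z)$ is the set of points of $\partial\Omega$ reached from $z$ by $C$-John curves. It lies in $\overline B(z,Cd(z))$. The Hausdorff content is
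$$\mathcal H^s_\infty(E)=\inf\Big\{\sum_i(\operatorname{diam}U_i)^s: E\subset\bigcup_iU_i\Big\}.$$

### Known results

Koskela, Nandi and Nicolau [8] proved the following for bounded simply connected $\Omega\subset\mathbb C$. For $0<\alpha<1$ and $z\in\Omega$ there is a $C(\alpha)$-John subdomain $\Omega_z$ with centre $z$ such that
$$\mathcal H^\alpha_\infty(\partial\Omega_z\cap\partial\Omega)\ge c(\alpha)\,d(z)^\alpha .\tag{1}$$
They describe $\alpha=1$ as the best one can hope for.

Azzam [1] considered domains in $\mathbb R^n$ satisfying, for some $0<s\le n-1$,
$$\mathcal H^s_\infty(B(x,r)\setminus\Omega)\ge b\,r^s\qquad(x\in\partial\Omega,\ 0<r<\operatorname{diam}\partial\Omega).\tag{2}$$
He proved (1) for every $\alpha<s$, with $\Omega_z$ a chord-arc domain, and asked about the case $\alpha=s<n-1$. Extensions to metric spaces are in [4, 5]. Eriksson-Bique, Gibara, Korte and Shanmugalingam [3] answered the question for John curves: if $s<n-1$, then $\mathcal H^s_\infty(V_C(z))\gtrsim d(z)^s$.

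For $s=n-1$ this last estimate is false in general. Azzam [1] deduced this from an example of Bishop and Jones [2]. Simply connected planar domains have $s=1=n-1$, so these results leave the case $\alpha=1$ of (1) open.

### New results

**Theorem 1.** *There is an absolute constant $C$ such that, for every simply connected domain $\Omega\subsetneq\mathbb C$ and every $z\in\Omega$,*
$$\mathcal H^1_\infty(V_C(z))\ge 2\,d(z).\tag{3}$$
*Consequently there is a $(2C+1)$-John domain $\Omega_z\subset\Omega$ with centre $z$ such that*
$$\mathcal H^\alpha_\infty(\partial\Omega_z\cap\partial\Omega)\ge(2\,d(z))^\alpha\qquad\text{for all }0<\alpha\le1 .$$

A disc centred at $z$ gives equality for every $\alpha\le 1$ and rules out every $\alpha>1$. So both the exponent and the constant in the lower bound are optimal. The next theorem shows that the John condition cannot be strengthened to uniformity.

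**Theorem 2.** *There is a bounded simply connected domain $\Omega\subset\mathbb C$ such that $\mathcal H^1(\partial D\cap\partial\Omega)=0$ for every quasiconvex John domain $D\subset\Omega$. In particular this holds for every uniform domain and every quasidisk $D\subset\Omega$.*

Here $D$ is *quasiconvex* if any $y,y'\in D$ are joined in $D$ by a curve of length at most $C|y-y'|$. It is *uniform* if, in addition, at each point $x$ of this curve the shorter of the two subarcs has length at most $C\operatorname{dist}(x,\partial D)$. A uniform domain is *chord-arc* if, for all $x\in\partial D$ and $0<r<\operatorname{diam}D$, the set $B(x,r)\setminus D$ contains a ball of radius $r/C$ and $C^{-1}r^{n-1}\le\mathcal H^{n-1}(\partial D\cap B(x,r))\le Cr^{n-1}$.

Below the critical exponent the obstruction in Theorem 2 disappears. The following theorem has both the chord-arc conclusion of [1] and the exponent of [3].

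**Theorem 3.** *Let $\Omega\subsetneq\mathbb R^n$ satisfy (2) with $0<s<n-1$, and let $z\in\Omega$ with $d(z)<\operatorname{diam}\partial\Omega$. There is a chord-arc domain $D\subset\Omega$ with*
$$B(z,d(z)/C)\subset D\subset B(z,Cd(z)),\qquad \mathcal H^s_\infty(\partial D\cap\partial\Omega)\ge d(z)^s/C .$$
*All constants depend only on $n,s,b$.*

Section 2 proves (3) with a small constant in place of $2$. As in [8], it starts from Makarov's idea [9] of treating $\log|f'|$ as a martingale, but we let $|f'|$ grow instead of keeping it bounded. Section 3 improves the constant to $2$. Sections 4 and 5 prove Theorems 2 and 3.

We will use one elementary fact about joining curves. If a $C'$-John curve leads from $z$ to $q\in\Omega$, then $d(q)\le(1+C')d(y)$ at each point $y$ of it. Hence
$$V_C(q)\subset V_{C'+C(1+C')}(z).\tag{4}$$

## 2. The endpoint exponent

In Sections 2 and 3, $\Omega\subsetneq\mathbb C$ is simply connected and all implicit constants are absolute.

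Let $f:\mathbb D\to\Omega$ be conformal with $f(0)=z$. On the upper half-plane put $g(\zeta)=\log f'(e^{2\pi i\zeta})=u+iv$. The Koebe estimate $|f''(a)/f'(a)|\le6/(1-|a|^2)$ gives $|g'(x+iy)|\le3/y$.

Let $I=[x_1,x_2]$ be a dyadic subinterval of $[0,1]$ with centre $x_I$. For $0<y\le|I|$, the Cauchy–Riemann equations give
$$\Big|\frac{d}{dy}\int_Iu(x+iy)\,dx\Big|=|v(x_2+iy)-v(x_1+iy)|\le3+6\log\frac{|I|}y .$$
So $m_I=\lim_{y\to0}|I|^{-1}\int_Iu(x+iy)\,dx$ exists, and $|m_I-u(x_I+i|I|)|\le11$. The number $m_I$ is the mean of the values at the two children of $I$, and differs from each by at most $A=25$. Define
$$w(I)=|I|e^{m_I},\qquad z_I=e^{2\pi i(x_I+i|I|)},\qquad p_I=f(z_I).$$

The points $z_I$ are uniformly separated in the hyperbolic metric, and the points of a parent and a child are at bounded distance. Koebe's distortion theorem therefore gives:

* **(K1)** $d(p_I)\approx w(I)$. If $J$ is a child of $I$, then $w(J)\approx w(I)$, and $p_I$ is joined to $p_J$ by an arc of length $\lesssim w(I)$ on which $d\approx w(I)$. Likewise $z$ is joined to $p_{[0,1]}$, and $w([0,1])\approx d(z)$.
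* **(K2)** For a small absolute $c>0$, the discs $B(p_I,c\,w(I))$ are pairwise disjoint.

**Lemma 4.** *Let $N=128A^2$. Every dyadic $I$ has a family $\mathcal S(I)$ of dyadic subintervals of length $2^{-N}|I|$ such that*
$$w(J)\le\tfrac12w(I)\quad(J\in\mathcal S(I)),\qquad\sum_{J\in\mathcal S(I)}w(J)\ge w(I).$$

*Proof.* Choose a point of $I$ uniformly at random, and let $I_k$ be the dyadic interval of length $2^{-k}|I|$ containing it. Then $X_k=m_{I_k}-m_I$ is a martingale with $X_0=0$ and increments bounded by $A$. Let $\mathcal S(I)$ consist of the intervals $I_N$ on which $X_N\le N/2$. They satisfy $w(I_N)/w(I)\le2^{-N}e^{N/2}\le\frac12$. It remains to show that
$$\mathbb E[e^{X_N};X_N\le N/2]\ge1 .$$

Let $G$ be the event that $X_k\ge N/4$ for some $k\le N$. Let $\tau$ be the first such $k$, and put $p=\mathbb P(G)$. On $G$ we have $N/4\le X_\tau\le N/4+A$. On $G^c$ we have $X_N<N/4$, and optional stopping gives
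$$\mathbb E[e^{X_N};G^c]\ge\mathbb E[1+X_N;G^c]=1-\mathbb E[1+X_\tau;G]\ge1-p\,(1+N/4+A).$$

Given the past at time $\tau$, the variable $X_N-X_\tau$ has mean zero and variance at most $NA^2$. By Chebyshev's inequality, $|X_N-X_\tau|\le N/8$ with conditional probability at least $\frac12$. In that case $N/8\le X_N\le N/2$. Therefore
$$\mathbb E[e^{X_N};X_N\le N/2]\ge1+p\big(\tfrac12e^{N/8}-1-N/4-A\big)\ge1.\qquad\square$$

**Proposition 5.** *There is an absolute constant $C_0$ with the following property. For each dyadic $I$ there is a measure $\mu_I$ of mass $w(I)$ on a compact set $E_I\subset V_{C_0}(p_I)$. If $\mathcal A$ is a family of non-overlapping dyadic intervals, $U$ is a closed set of diameter at most $t$, where $t>0$, and $0<\lambda\le1$, then*
$$\sum_{I\in\mathcal A,\ w(I)\ge\lambda t}\mu_I(U)\lesssim t/\lambda .\tag{5}$$

*Proof.* Consider the compact space of sequences $I=J_0,J_1,\dots$ with $J_{k+1}\in\mathcal S(J_k)$. By (K1), $p_{J_k}$ is joined to $p_{J_{k+1}}$ by a curve of length $\lesssim w(J_k)$ on which $d\approx w(J_k)$. The weights at least halve at each step. So these curves form a $C_0$-John curve ending at a point of $\partial\Omega$, and this point is within $O(w(J_k))$ of $p_{J_k}$ for every $k$. The endpoint depends continuously on the sequence. Let $E_I$ be the set of endpoints.

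Give $I$ mass $w(I)$. Recursively divide the mass of each $J$ among the members of $\mathcal S(J)$ in proportion to their weights. By Lemma 4, each $J$ receives mass at most $w(J)$. Let $\mu_I$ be the image of the resulting measure under the endpoint map.

Take a sequence that starts at an interval occurring in (5) and has its endpoint in $U$. Let $J$ be its first term with $w(J)<\lambda t$. Then $w(J)\approx\lambda t$ and $\operatorname{dist}(p_J,U)\lesssim\lambda t$. By (K2) there are $O(\lambda^{-2})$ such intervals $J$ in total. Each lies in only one $I\in\mathcal A$ and has mass at most $\lambda t$. This proves (5). $\square$

Taking $\mathcal A=\{I\}$ and $\lambda=1$ gives $\mu_I(U)\lesssim\operatorname{diam}U$; this is trivial when $\operatorname{diam}U>w(I)$. Hence $\mathcal H^1_\infty(E_I)\gtrsim w(I)$. Apply this to $I=[0,1]$, recalling that the base point was arbitrary. After enlarging $C_0\geq 1$, we obtain an absolute $c_0>0$ such that
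$$\mathcal H^1_\infty(V_{C_0}(q))\ge c_0\,d(q)\qquad\text{for all }q\in\Omega.\tag{6}$$

## 3. The sharp constant

Normalise so that $z=0$ and $d(0)=1$. A *branch* is a sequence $[0,1]=I_0\supset I_1\supset\cdots$ in which each interval is a child of the preceding one.

**Lemma 6.** *There is an absolute constant $C_1$ such that every ray $R$ from $0$ has a branch with $\operatorname{dist}(p_{I_k},R)\le C_1w(I_k)$ for all $k$.*

*Proof.* Let $R'$ be the component of $R\cap\Omega$ containing $0$. The curve $f^{-1}(R')$ starts at $0$ and accumulates at some point $\zeta=e^{2\pi ix}$ with $x\in[0,1]$. Take a branch whose intervals contain $x$, and let $I$ belong to it. If $|I|\gtrsim1$, then $|p_I|\lesssim1\approx w(I)$. So we may assume that $|I|$ is small.

Choose a disc $\Delta=B(z_I,c|I|)$ with $f(\Delta)\subset B(p_I,d(p_I))$. The arcs $\mathbb D\cap\partial B(\zeta,\rho)$ that meet $\Delta$ form a family of modulus $\gtrsim1$, because $|z_I-\zeta|\approx|I|$. Each of them meets $f^{-1}(R')$. If $\operatorname{dist}(p_I,R)=Md(p_I)$ with $M>1$, their images cross an annulus whose radii have ratio $M$. Conformal invariance of modulus gives $1\lesssim2\pi/\log M$. $\square$

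### Proof of Theorem 1

Let $\varepsilon>0$ be a small absolute constant. Implicit constants below do not depend on it. Put $C=\varepsilon^{-3}$ and $V=V_C(0)$, and suppose that $\mathcal H^1_\infty(V)<2$. Then there are nonempty compact sets $U_i\subset\partial\Omega$ covering $V$, and numbers $t_i>0$, with
$$\operatorname{diam}U_i\le t_i,\qquad\sum_it_i<2.$$
Let $\Theta_i\subset\partial\mathbb D$ be the set of directions of the rays $R$ from $0$ with $\operatorname{dist}(R,U_i)\le\varepsilon t_i$.

**Step 1. The sets $\Theta_i$ cover the circle up to length $O(\varepsilon)$.**

Call $I$ *absorbed* if $\operatorname{dist}(p_I,U_i)+C_1w(I)\le\varepsilon t_i$ for some $i$. Consider a branch with no absorbed interval. The inequality
$$\sum_{l=j}^kw(I_l)\le\varepsilon^{-2}w(I_j)\tag{7}$$
cannot hold for all $j\le k$. Otherwise $w(I_k)\to0$, and the arcs in (K1) form an $O(\varepsilon^{-2})$-John curve to a point of $\partial\Omega$. That point lies in $V$, hence in some $U_i$, so $I_k$ is absorbed for large $k$.

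Let $k$ be the least index for which (7) fails for some $j$; necessarily $j<k$. Call this $I_j$ a *neck*, and call the dyadic siblings of $I_{j+1},\dots,I_k$ its *witnesses*. They have three properties.

1. They are non-overlapping subintervals of $I_j$, and by (K1) their total weight is $\gtrsim\varepsilon^{-2}w(I_j)$.
2. Each witness $I$ has $E_I\subset V$. Indeed, (7) holds along the branch up to the parent of $I$. Following the branch to that parent, then going to $p_I$ and on to a point of $E_I$, gives an $O(\varepsilon^{-2})$-John curve.
3. If $I$ is a witness and $E_I$ meets $U_i$, then $w(I)\gtrsim\varepsilon t_i$. Indeed, its parent $\hat I$ is not absorbed, so $\varepsilon t_i<\operatorname{dist}(p_{\hat I},U_i)+C_1w(\hat I)\lesssim w(I)$.

Let $\mathcal N$ be the family of maximal intervals among the necks arising from all such branches. Fix one set of witnesses for each member of $\mathcal N$. Together these witnesses form a non-overlapping family $\mathcal A$. The three properties and (5) give
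$$\varepsilon^{-2}\sum_{J\in\mathcal N}w(J)\lesssim\sum_{I\in\mathcal A}w(I)\le\sum_i\sum_{I\in\mathcal A}\mu_I(U_i)\lesssim\varepsilon^{-1}\sum_it_i .$$
Thus $\sum_{J\in\mathcal N}w(J)\lesssim\varepsilon$. In particular $|p_J|\ge1-d(p_J)\ge\frac12$ for $J\in\mathcal N$.

Now take a ray and its branch from Lemma 6. If the branch contains an absorbed interval, the direction of the ray lies in some $\Theta_i$. Otherwise the branch contains some $J\in\mathcal N$, and the ray meets $\overline B(p_J,C_1w(J))$. The directions of the latter rays have total length $O(\varepsilon)$.

**Step 2. One covering set surrounds the origin, up to small gaps.**

We have $|x|\ge1$ on $U_i$, and $\big|x/|x|-y/|y|\big|\le2|x-y|/|x|$. Hence $\operatorname{diam}\Theta_i\le(1+4\varepsilon)t_i$.

A closed subset of $\partial\mathbb D$ of diameter $t<2$ has length at most $\pi t/\sqrt2$. For $t\ge\sqrt2$ this holds because the set contains no antipodal pair. For $t<\sqrt2$ the set lies in an arc of length at most $\pi t/2$.

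If $(1+4\varepsilon)t_i<2$ for all $i$, Step 1 would therefore give $2\pi\le\sqrt2\pi+O(\varepsilon)$, which is false. After relabelling, we have
$$0<\delta:=2-t_1\le8\varepsilon,\qquad\sum_{i\ge2}t_i<\delta.\tag{8}$$
It follows that $\Theta_1$ alone covers the circle up to length $O(\varepsilon)$. Put $\Sigma=\{x/|x|:x\in U_1\}$, and call the components of $\partial\mathbb D\setminus\Sigma$ *gaps*. Since $\Theta_1$ lies within $4\varepsilon$ of $\Sigma$, every gap has length $O(\varepsilon)$.

**Step 3. A contradiction at the shortest relevant gap.**

This step is in the spirit of Newhouse's gap lemma [10]. Let $x,y\in U_1$, and let $\phi\in[0,\pi]$ be the angle between $x$ and $-y$. Projecting onto their bisector gives
$$2-\delta\ge|x-y|\ge(|x|+1)\cos(\phi/2).\tag{9}$$
In particular $\phi\ge2\sqrt\delta$. So $-\Sigma$ is disjoint from $\Sigma$ and meets only finitely many gaps. Let $J$ be a shortest gap meeting $-\Sigma$, and let $t$ be its length. Then
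$$\sqrt\delta\le t\lesssim\varepsilon .$$

Rotate so that $1\in\Sigma\cap(-J)$. The two endpoints of $-J$ belong to $-\Sigma$, so they lie in gaps of length at least $t$, one on each side of $1$. Hence there are angles
$$-2t<\theta_1<0<\theta_2<2t$$
such that $e^{i\theta_1}$ and $e^{i\theta_2}$ are at angular distance at least $t/2$ from $\Sigma$.

Suppose $x\in U_1$ and $|\arg x|\le3t$. Apply (9) with a point $y\in U_1$ whose direction is an endpoint of $J$. Then $\phi\le4t$, so
$$|x|\le1+O(t^2)\le1+t/2.$$

Let $\Gamma$ be the boundary of the sector $\{re^{i\theta}:0\le r\le1+t,\ \theta_1\le\theta\le\theta_2\}$. The last two paragraphs show that $\operatorname{dist}(\Gamma,U_1)\ge t/4$. They also show that $\Gamma$ surrounds a point of $U_1$ on the positive real axis. Since $\Omega$ is simply connected, $\Gamma$ is not contained in $\Omega$.

Put $\eta=1/(8C_0)$, and follow $\Gamma$ from $0$ to the first point $q$ with $d(q)=\eta t$. Then $|q|\ge1-\eta t$. On the initial segment, where $|y|\le1-t$, we have $d(y)\ge1-|y|$. The rest of the path has length $O(t)$ and satisfies $d\ge\eta t$. So the path is $O(1)$-John, and (4) gives $V_{C_0}(q)\subset V$.

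The set $V_{C_0}(q)$ lies in $\overline B(q,t/8)$, so it misses $U_1$. By (6) and (8),
$$c_0\eta t\le\mathcal H^1_\infty(V_{C_0}(q))<\delta\le t^2 .$$
This is impossible for small $\varepsilon$, because $t\lesssim\varepsilon$. This proves (3).

**Step 4. The subdomain.**

Let $\Omega_z$ be the union of the discs $B(y,d(y))$ over all points $y\in\Omega$ on $C$-John curves from $z$. At these points $\operatorname{dist}(y,\partial\Omega_z)=d(y)$. Following such a curve to $y$, and then a radius of the disc, gives a $(2C+1)$-John curve for $\Omega_z$. Clearly $V_C(z)\subset\partial\Omega_z\cap\partial\Omega$. Finally, $\mathcal H^\alpha_\infty\ge(\mathcal H^1_\infty)^\alpha$ for $0<\alpha\le1$. $\square$

## 4. Proof of Theorem 2

We repeatedly line the boundary with small rooms that have narrow windows. Each window removes some accessible length. A John domain can recover it on the back of the side containing the window, but a quasiconvex domain cannot use both front and back.

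### Construction

Fix powers of two $\beta_k\le\frac14$ with $\beta_k\to0$ and $\sum\beta_k=\infty$. Let $K_1=\partial[-1,1]^2$ and $r_0=1$.

Suppose $K_k$ is a connected finite union of axis-parallel segments with dyadic rational endpoints. Its *vertices* are its free ends, corners and junctions; let $v_k$ be their number. Choose a power of two $\sigma_k\le r_{k-1}/10$ so small that the following hold, where $X_k$ is the $2k\sigma_k$-neighbourhood of the vertices.

* (a) $K_k$ is a union of edges of the grid $\sigma_k\mathbb Z^2$. We call them *$k$-tiles*.
* (b) $k\sigma_kv_k\le2^{-k}$.
* (c) If $x\notin X_k$, then $K_k\cap B(x,k\sigma_k)$ is empty or a single chord of this disc.

Put $r_k=2^{-k-10}\sigma_k$. A *room* is a square of the grid $r_k\mathbb Z^2$ that has a side in $K_k$ and is at distance at least $3r_k$ from all vertices. That side is its *floor*, the opposite side is its *lid*, and the other two are *walls*. Its *window* is the open middle segment of the lid, of length $\beta_kr_k$. Obtain $K_{k+1}$ by adding to $K_k$ the boundaries of all rooms, without their windows. This set is connected.

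The continuum $K=\overline{\bigcup_kK_k}$ lies within $2r_k$ of $K_k$ for each $k$. Let $\Omega$ be the component of $\mathbb C\setminus K$ containing $0$. It is bounded and simply connected, and $\partial\Omega\subset K$.

### The estimate

Let $D\subset\Omega$ be $C$-quasiconvex and $C$-John with centre $z$. By (b), $\mathcal H^1(\limsup X_k)=0$. So it suffices to show, for all large $m$, that
$$F=(\partial D\cap\partial\Omega)\setminus\bigcup_{k\ge m}X_k$$
has zero length. For $k\ge m$, call a $k$-tile *active* if it is within $2r_k$ of a point of $F$, and let $n_k$ be the number of active $k$-tiles. Then $F$ is covered by $n_k$ sets of diameter at most $2\sigma_k$. We show that $n_k\sigma_k\to0$.

Given an active $(k+1)$-tile $T'$, choose $x\in F$ within $2r_{k+1}$ of it. Assign $T'$ to a $k$-tile $T$ within $2r_k$ of $x$; this tile is active. By (c), inside $B(x,k\sigma_k/2)$ the set $K_{k+1}$ consists of the line through $T$ with an unbroken row of rooms on each side.

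*The tile $T'$ lies in a lid.* Suppose it lies in a floor or a wall. The points where walls meet lids are vertices of $K_{k+1}$, and $x\notin X_{k+1}$. Hence $x$ lies strictly between the two lines of lids, at distance more than $r_k/4$ from every window. A point $y\in D$ close to $x$ then lies inside a room, with the same distance bound. For large $m$, the centre $z$ is outside that room. So the John curve from $z$ to $y$ passes through the window, which gives $r_k/4\le C\beta_kr_k$. This is false for large $m$.

*All tiles assigned to $T$ lie on the same side of it.* Otherwise there are corresponding points $x,x'\in F$ on opposite sides of the line through $T$, with $|x-x'|<2\sigma_k$. Nearby points of $D$ are joined in $D$ by a curve of length at most $2C\sigma_k$. If $m>2C+1$, this curve stays in $B(x,k\sigma_k)$, so it crosses the chord in (c). This is impossible.

The tiles assigned to $T$ project into the $3r_k$-neighbourhood of $T$ in its line. They therefore lie in at most $\sigma_k/r_k+6$ lids, each of which contributes length at most $(1-\beta_k)r_k$. Hence
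$$n_{k+1}\sigma_{k+1}\le(1-\beta_k)(1+2^{-k})\,n_k\sigma_k .$$
Since $\sum\beta_k=\infty$, we get $n_k\sigma_k\to0$.

The last assertion of the theorem follows because quasidisks are uniform, and bounded uniform domains are John and quasiconvex. $\square$

## 5. Proof of Theorem 3

Normalise so that $d(z)=1$, and put $K=\mathbb R^n\setminus\Omega$. Constants now depend on $n,s,b$. For $x\in K$ and $r\le1$, the ball $B(x,r/2)$ either lies in $K$ or meets $\partial\Omega$. In both cases $\mathcal H^s_\infty(K\cap B(x,r))\gtrsim r^s$.

Call two points *$r$-linked* if they are joined by a polygonal path with $O(1)$ segments and length $\lesssim r$, on which $d\gtrsim r$. Such a path is a *link*.

### 5.1. Regular subsets

**Lemma 7.** *For $\xi\in K$ and $0<h\le1$ there is a measure $\nu$ with nonempty compact support $F\subset K\cap\overline B(\xi,h)$ such that $\nu(B(x,r))\approx r^s$ for $x\in F$ and $0<r\le h$.*

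*Proof.* By [7], $K$ has nested partitions into sets $Q$ of size $\ell(Q)=4^{-k}$, with points $x_Q\in K$ such that
$$K\cap B(x_Q,c\ell(Q))\subset Q\subset B(x_Q,C\ell(Q)).$$
For $\ell(Q)\le1$, the content $\kappa(Q)=\mathcal H^s_\infty(Q)$ therefore satisfies $c_1\ell(Q)^s\le\kappa(Q)\lesssim\ell(Q)^s$.

Choose $Q_0\subset B(\xi,h)$ with $\ell(Q_0)\approx h$, and give it mass $m(Q_0)=\kappa(Q_0)$. We select descendants so that
$$\tfrac12c_1\ell(Q)^s\le m(Q)\le\kappa(Q).$$
Given a selected $Q$, subadditivity provides a minimal family of children whose contents sum to at least $m(Q)$. Divide $m(Q)$ among them in proportion to their contents. If the family has one member, that member receives all the mass. Otherwise minimality shows that the sum is at most $2m(Q)$, so each member receives at least half its content. In both cases the bounds persist.

Let $\nu$ be the weak limit of the measures $\sum m(Q)\delta_{x_Q}$, summed over the selected sets of one generation. The bounds on $m(Q)$ give the claim. $\square$

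### 5.2. One step of the construction

Let $0<\eta<1/100$. Until $\eta$ is fixed, implicit constants do not depend on it. Call a closed ball $B$ of radius $r$ *clear* if, for some $a\in B$, the set
$$\{y\in B:\ d\ge\eta r\text{ on }[a,y]\}\tag{10}$$
has volume at least $(1-10^{-n})|B|$. For fixed $r$, the centres of clear balls form a closed set, by compactness and Fatou's lemma.

Fix $p\in\Omega$ with $h=d(p)\le1$. Apply Lemma 7 at a boundary point nearest to $p$. This gives $\nu$ and $F_p\subset K\cap\overline B(p,2h)$. In this subsection the radii $r$ have the form $2^jh$ with $j\in\mathbb Z$.

For $x\in F_p$, let $\rho(x)$ be the largest $r\le4h$ for which $\overline B(x,r)$ is not clear. Put $\rho(x)=0$ if there is none. For $\rho(x)<r\le4h$, choose a point $a_p(x,r)$ showing that $\overline B(x,r)$ is clear, and let $W(x,r)$ be the set (10). For $r\ge8h$, put $a_p(x,r)=p$ and $W(x,r)=B(p,h/2)$.

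If $\rho(x)\le r\le4h$, then $W(x,2r)$ fills at least the fraction $8^{-n}$ of $\overline B(x,r)$. Comparing volumes gives:

**(L)** If $r>\rho(x)$, then $W(x,r)$ meets $W(x,2r)$. If also $x'\in F_p$, $r>\rho(x')$ and $|x-x'|\le r$, then $W(x,r)$ meets $W(x',r)$.

Now suppose $\rho=\rho(x)>0$, and put $B=\overline B(x,\rho)$. Each $a\in W(x,2\rho)\cap B$ has $d(a)\ge2\eta\rho$. Since $B$ is not clear, for a set of $y\in B$ of volume at least $10^{-n}|B|$ the segment $[a,y]$ has a first point where $d=\eta\rho$. Let $Z(x)$ be a maximal $100\eta\rho$-separated subset of all these first points.

The pairs $(a,y)$ just described have measure $\gtrsim\rho^{2n}$. For fixed $q\in B$, the pairs in $B\times B$ whose segment meets $\overline B(q,100\eta\rho)$ have measure
$$\lesssim\int_B\rho^n\Big(\frac{\eta\rho}{|a-q|}\Big)^{n-1}da\lesssim\eta^{n-1}\rho^{2n}.$$
Together with the separation of $Z(x)$, this gives
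$$\eta^{1-n}\lesssim\#Z(x)\lesssim\eta^{-n}.\tag{11}$$

Call $p$ *terminal* if the compact set $G_p=\{x\in F_p:\rho(x)=0\}$ carries at least half of $\nu$. Note that $G_p\subset\partial\Omega$.

If $p$ is not terminal, the $5r$-covering lemma gives finitely many disjoint balls $B(x_i,2\rho_i)$, with $\rho_i=\rho(x_i)>0$, such that $\sum\rho_i^s\approx h^s$. By (11),
$$\sum_i\sum_{q\in Z(x_i)}d(q)^s\gtrsim\eta^{s+1-n}h^s .$$
Since $s<n-1$, we can fix $\eta$ so that this sum is at least $h^s$. From now on constants may depend on $\eta$, and the sum is also $\lesssim h^s$.

Move each $q$ straight towards a nearest boundary point, multiplying all the numbers $d(q)$ by a common factor $\approx1$, so that the sum becomes exactly $h^s$. The resulting points are the *children* of $p$. Write $B_q=\overline B(q,10d(q))$. The children have the following properties.

* **(C1)** $\sum_qd(q)^s=d(p)^s$, and $d(q)\le d(p)/2$.
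* **(C2)** The balls $2B_q$ are disjoint and lie in $B_p$.
* **(C3)** A child $q$ coming from $x_i$ has $d(q)\approx\rho_i$ and $2B_q\subset B(x_i,2\rho_i)$. It is $\rho_i$-linked to $a_p(x_i,2\rho_i)$, by three segments.
* **(C4)** For a ball $B$ of any radius $R$, the sum of $d(q)^s$ over the children with $d(q)\le R$ and $B_q\cap B\ne\emptyset$ is $\lesssim R^s$.

The first three are immediate from the construction. For (C4), each relevant $i$ contributes $\lesssim\rho_i^s\approx\nu(B(x_i,\rho_i))$, and these balls are disjoint and lie in a fixed dilate of $B$.

### 5.3. Iteration

Start at $z$ and take children repeatedly, stopping at terminal points. Let $E$ consist of the sets $G_p$ for terminal $p$, together with the limits of all infinite lines of descent. The tree is finitely branching, so $E$ is a compact subset of $\partial\Omega\cap B_z$.

By (C2), each $x\in E$ has a unique line of descent, and this line contains $p$ exactly when $x\in2B_p$. For $0<r\le1$, let $p(x,r)$ be its last point $p$ with $d(p)\ge r$. It follows that
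$$p(x,r)=p(y,r)\qquad\text{if }x,y\in E,\ |x-y|\le r.\tag{12}$$

Let $p=p(x,r)$. If $p$ is terminal, put $x^*=x$. Otherwise let $x^*$ be the centre $x_i$ that produced the next point in the line of $x$. By (C3),
$$x^*\in F_p,\qquad|x-x^*|+\rho(x^*)\lesssim r.\tag{13}$$

**Content.** By (C1) there is a probability measure $\mu$ on $E$ with $\mu(B_p)=d(p)^s$ for every $p$ in the tree. On a terminal set $G_p$ we take it to be a multiple of the corresponding $\nu$; the multiple is bounded. Let $x\in E$ and $r\le1$. By (12), $\mu(\overline B(x,r))\lesssim r^s$: use Lemma 7 if $p(x,r)$ is terminal, and (C4) otherwise. Hence
$$\mathcal H^s_\infty(E)\gtrsim1.\tag{14}$$

**Covering numbers.** Fix $s'=(s+n-1)/2$. We claim that an $r$-separated subset $X$ of $E$, contained in a ball of radius $R\ge r$, satisfies
$$\#X\lesssim(R/r)^{s'}.\tag{15}$$

We may assume that $R\le1$ and that the ball has centre $x_0\in E$. By (13) and Lemma 7, the number of $x\in X$ with $p(x,r)=p$ is $\lesssim(\min\{R,d(p)\}/r)^s$. By (12), at most one of the points $p$ that occur has $d(p)\ge R$.

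For each $j\ge0$, those with $2^{-j-1}R\le d(p)<2^{-j}R$ have disjoint balls $B_p\subset B(x_0,21R)$. For them $\sum d(p)^s=\sum\mu(B_p)\lesssim R^s$. Summing over $j$ gives $\#X\lesssim(R/r)^s(1+\log(R/r))$, which proves (15).

**Interior points at every scale.** Let $L$ be a large constant. For $x\in E$ and $r=2^{-k}$ with $k\ge0$, put $p=p(x,r)$. Let $r^*$ be the least number of the form $2^jd(p)$ with $r^*\ge Lr$, and define
$$P_k(x)=a_p(x^*,r^*).$$
This makes sense by (13). We have $P_0(x)=z$ and $|P_k(x)-x|\lesssim2^{-k}$. Moreover:

**(P)** $P_k(x)$ is $2^{-k}$-linked to $P_{k+1}(x)$. It is also $2^{-k}$-linked to $P_k(y)$ if $y\in E$ and $|x-y|\le2^{-k}$.

The second statement follows from (12), (13) and (L). The first follows from (L) if $p(x,r/2)=p$. Otherwise $p(x,r/2)$ is a child $q$ of $p$ with $r/2\le d(q)<r$, and $P_{k+1}(x)=q$ because $L$ is large. In that case use (C3), followed by boundedly many applications of (L).

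### 5.4. The chord-arc domain

We thicken a network of links by Whitney cubes, following the method of [1, 6].

Let $E_k$ be a maximal $2^{-k}$-separated subset of $E$. Whenever $x\in E_k$, $y\in E_j$, $j\in\{k,k+1\}$ and $|x-y|\le4\cdot2^{-k}$, fix a link *of level $k$* from $P_k(x)$ to $P_j(y)$. It exists by (P), applied after passing to the index $\max\{k-2,0\}$. Let $\Gamma$ be the union of these links.

On a link of level $k$ we have $d\approx\operatorname{dist}(\cdot,E)\approx2^{-k}$. By (15), a ball of radius $R\gtrsim2^{-k}$ meets $O((2^kR)^{s'})$ links of level $k$.

Let $x\in E$ and $r\le1$. By (15), $B(x,r)$ contains a ball of radius $\approx r$ at distance $\gtrsim r$ from $E$. That ball meets only boundedly many segments of $\Gamma$. Hence
$$B(x,r)\setminus\Gamma\ \text{ contains a ball of radius }c_2r.\tag{16}$$

For small $\tau>0$, consider the maximal closed dyadic cubes $Q$ with $\operatorname{diam}Q\le\tau\operatorname{dist}(Q,K)$. Let $Q^*$ be the interior of $\frac98Q$. If $3Q$ meets $3Q'$, the sides of $Q$ and $Q'$ differ by a factor of at most $2$. Consequently:

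* if $Q$ and $Q'$ touch, then $Q^*\cap Q'^*$ contains a cube of comparable size;
* otherwise $\operatorname{dist}(Q^*,Q'^*)\gtrsim\operatorname{diam}Q+\operatorname{diam}Q'$.

Define
$$D=\bigcup_{Q\cap\Gamma\ne\emptyset}Q^*.$$
Each $y\in D$ is within $O(\tau d(y))$ of $\Gamma$. Fix $\tau$ so small that the concentric half of each ball in (16) misses $D$. Constants may now depend on $\tau$.

We have $\operatorname{dist}(\cdot,\partial D)\approx d$ on $\Gamma$, and $B(z,1/C)\subset D\subset\Omega\cap B(z,C)$. Also $\partial D\cap\partial\Omega=E$. By (14), it remains to check that $D$ is chord-arc.

**Uniformity.** Let $y\in Q^*$ and $y'\in Q'^*$. If $Q$ and $Q'$ touch, then $Q^*\cup Q'^*$ is star-shaped with respect to a ball of comparable size, and so is uniform.

Otherwise, join $y$ to the centre of $Q$, then to $Q\cap\Gamma$, and then along a link of some level $k$ to its initial point $P_k(x)$, where $x\in E_k$. Do the same for $y'$, obtaining $k'$ and $x'$. Then
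$$2^{-k}+2^{-k'}+|x-x'|\lesssim|y-y'|.$$
Let $j$ be the largest integer in $[0,\min\{k,k'\}]$ with $|x-x'|\le2^{-j}$, or $0$ if there is none. Then $2^{-j}\lesssim|y-y'|$.

For $j\le l\le k$ choose $x_l\in E_l$ within $2^{-l}$ of $x$, with $x_k=x$. Choose $x'_l$ similarly. Follow the links through $P_k(x_k),\dots,P_j(x_j)$, and likewise for $x'$. The two final points coincide or are joined by a link of level $j$. On a link of level $l$, both the length and the distance to $\partial D$ are controlled by $2^{-l}$. Summing geometric series shows that the resulting curve satisfies the uniformity conditions.

**Exterior balls.** Let $y\in\partial D$ and $r<\operatorname{diam}D$. If $r\ge2\operatorname{dist}(y,E)$, use (16) and the choice of $\tau$.

Otherwise $y\in\Omega$ and $r\lesssim d(y)$. Each cube $Q^*$ of $D$ whose closure contains $y$ lies in an open half-space $\{x:\pm(x_i-y_i)>0\}$. These cubes overlap pairwise, so no two of the half-spaces are opposite. Hence some open orthant with vertex $y$ misses $D$ near $y$.

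All cubes $Q^*$ near $y$ have their faces on one dyadic grid of mesh $\approx d(y)$. So an open cell of this grid, with $y$ in its closure, misses $D$. This cell contains the required ball.

**Regularity of $\partial D$.** We have $\partial D\subset E\cup\bigcup\partial Q^*$, and $\mathcal H^{n-1}(E)=0$ by (15). Each link meets boundedly many cubes. Let $y\in\partial D$.

If $r<\operatorname{dist}(y,E)/2$, then $B(y,r)$ meets boundedly many cubes of $D$, so $\mathcal H^{n-1}(\partial D\cap B(y,r))\lesssim r^{n-1}$. Otherwise only levels with $2^{-k}\lesssim r$ contribute. Since $s'<n-1$,
$$\mathcal H^{n-1}(\partial D\cap B(y,r))\lesssim\sum_{2^{-k}\lesssim r}(2^kr)^{s'}2^{-k(n-1)}\lesssim r^{n-1}.$$

For the lower bound, $B(y,r)$ contains two balls of equal radius $\approx r$, one inside $D$ by uniformity and one outside $D$. Each segment joining corresponding points of these balls meets $\partial D$. Projecting along these parallel segments gives $\mathcal H^{n-1}(\partial D\cap B(y,r))\gtrsim r^{n-1}$. $\square$
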